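\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bdry}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}

\title{A Short Proof of the Classification of Rational Subtangle Replacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Buck determined which rational tangles are related by a rational subtangle replacement (RSR), and at which sites. We give a short proof of their theorem. One cut-and-paste argument shows that the site runs straight along the boundary sphere with the slope of the resulting tangle. In particular, the two tangles and the distance determine the site. The list of fractions is then read from the lattice points in a strip. The proof starts from Gabai's theorem that the site lifts to a closed braid or into a ball. It uses neither Berge's classification nor the geometric decomposition of the knot exterior.
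\end{abstract}

\maketitle

\section{Introduction}

Crossing changes and bandings both remove a small rational tangle and put a different one in its place. Any such move is called a \textit{rational subtangle replacement}, or RSR. When an RSR turns one rational tangle into another, there are two things to ask. \textit{Which} pairs of fractions can occur? \textit{Where} in the first tangle is the move made?

Baker and Buck \cite{BB} answered both questions. By the Montesinos trick \cite{montesinos}, such an RSR lifts to a surgery on a knot in a solid torus that yields a solid torus. For \textit{which}, they take the classification of these surgeries by Gabai \cite{gabai1,gabai2} and Berge \cite{berge} and convert its six families into fractions, through isotopies of the tangle diagrams of \cite{baker}. For \textit{where}, they must exclude unexpected involutions of the knot exteriors. They treat Seifert fibered exteriors by extending a theorem of Ernst, toroidal exteriors by Paoluzzi's analysis of equivariant JSJ decompositions, and hyperbolic exteriors by orbifold Dehn surgery and a theorem of Wang and Zhou.

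In this article we take the questions in the opposite order. We straighten the site by an isotopy that respects the given involution, so there is never a second involution to compare it with. Once the site is straight, the fractions follow from a short computation.

\subsection{RSR between rational tangles}
View the boundary sphere as a flat pillowcase. The strands of the $p/q$--tangle lie beneath two straight arcs of slope $p/q$ joining the corners, which we call their \textit{shadows}. Start on a strand near a corner and travel just under the boundary with slope $u/v$. On meeting a shadow for the $w$th time, drop to the strand beneath it. The resulting arc is the \textit{straight site} of length $w$ and slope $u/v$; Section~\ref{sec:straight} gives a formula for it. For $w=1$ it is the core arc of the tangle. For $w=0$ we take it to be an arc parallel to a subarc of a strand.

\begin{thm}\label{thm:main}
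Suppose that the $u/v$--tangle is obtained from the $p/q$--tangle by an RSR of distance $d\geq1$. Then one of the following holds, for some sign $\epsilon$ and integers $a,b,p',q'$ with $pq'-p'q=1$.
\begin{itemize}
\item[O.] $pv-qu=\pm d$, and the RSR replaces the whole tangle.
\smallskip
\item[I.] $\dfrac uv=\dfrac{p+\epsilon da(aq-bp)}{q+\epsilon db(aq-bp)}$ with $a,b$ coprime.
\smallskip
\item[II.] $d=1$ and $\dfrac uv=\dfrac{p+4\epsilon a(aq-bp)}{q+4\epsilon b(aq-bp)}$ with $a,b$ coprime.
\smallskip
\item[III.] $d=1$ and $\dfrac uv=\dfrac{pm+\epsilon p'k^2}{qm+\epsilon q'k^2}$, where $k=2ab-2a-b$ and $m$ is $(b-1)(4ab-4a-2b-1)$ or $(1-2a)^2(b-1)$.
\smallskip
\item[IV.] $d=1$ and $\dfrac uv=\dfrac{pm+\epsilon p'k^2}{qm+\epsilon q'k^2}$, where $k=2ab+a-b$ and $m$ is $(2a-1)(k+1)$ or $(2b+1)(k+1)$.
\end{itemize}
Furthermore $|pv-qu|=dw^2$ for an integer $w\geq0$, and a homeomorphism of the $p/q$--tangle that preserves all slopes carries the site to the straight site of length $w$ and slope $u/v$.
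\end{thm}

\begin{proof}
The last sentence is Theorem~\ref{thm:sites}. If $w=0$ we are in family I with $(a,b)=(p,q)$, and if $w=1$ we are in family O.

For $w\geq2$ apply Theorem~\ref{thm:which}. It expresses $\pm(u,v)$ in a basis whose vectors $(1,0)$ and $(0,1)$ are $\pm(p',q')$ and $\pm(p,q)$. In its cases I and II, let $(a,b)$ be the class written there as $(g,j)$. Then $aq-bp=\pm g$, which gives the stated formulas. In the two forms of case III, write $k+1=(2a-1)(b-1)$ with $\delta=b-1$ and $\delta=2a-1$ respectively. In case IV, write $2k-1=(2a-1)(2b+1)$ with $\delta=2a-1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{BB}. The families are the same. There the sites are specified by drawing arcs at which the listed replacements take place, and the assertion is that up to homeomorphism there are no others. By Theorem~\ref{thm:main}, any two sites with the same $p/q$, $u/v$ and $d$ are homeomorphic. So the arcs drawn there are the straight sites, and there are no others.
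\end{remark}

\subsection{Earlier work}
Like Baker and Buck, we rely on Gabai's theorem \cite{gabai1}, though we quote only its conclusion that the knot is a closed braid. All the results we quote are stated in Section~\ref{sec:quoted}.

Several steps adapt known ideas. Intersecting two planar surfaces to find a long family of parallel arcs (Lemma~\ref{lem:ladder}) is how Gabai passes from braids to $1$--bridge braids in \cite{gabai1}; see also Litherland \cite{litherland}. Greene, Lewallen and Vafaee \cite[Section~3]{GLV} describe $1$--bridge braids by straight segments and study them with lattice points. The use of primitive curves on a genus two handlebody is Berge's \cite{berge}, and the surgery coefficient in Lemma~\ref{lem:word} appears in \cite[Lemma~3.2]{gabai2}. Lemma~\ref{lem:steps} is a form of Slater's three gap theorem \cite{slater}. The list in Theorem~\ref{thm:which} is Berge's, written in the manner of Rasmussen \cite{rasmussen}.

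Two things appear to be new. One is the narrowest chord argument of Proposition~\ref{prop:straight}, which makes the $1$--bridge position equivariant and identifies its slope. The other is the derivation of the list in Section~\ref{sec:d=1}.

\subsection{Overview}
Section~\ref{sec:defn} fixes notation. Section~\ref{sec:sites} shows \textit{where} an RSR occurs, and Section~\ref{sec:which} deduces \textit{which} tangles it can produce.

\section{Basic definitions}\label{sec:defn}

\subsection{Tangles and replacements}
A \textit{rational tangle} $\tau$ is a ball containing two strands that are separated by a \textit{meridional disk} into two unknotted ball--arc pairs. Its branched double cover is a solid torus $V$, with covering involution $\iota$. We call $\tau$ the $p/q$--tangle when the meridian of $V$ is $\pm(p,q)$ in a fixed basis of $H_1(\bdry V)$.

A \textit{site} is an arc $\alpha$ that meets the strands exactly in its endpoints. An RSR at $\alpha$ replaces the rational tangle in a regular neighborhood of $\alpha$ by a different one. The site lifts to an invariant knot $K\subset V$, with invariant neighborhood $N$ and exterior $M$, and the RSR lifts to a Dehn surgery on $K$. The \textit{distance} $d\geq 1$ of the RSR is the intersection number of the surgery slope with the meridian of $K$. Throughout, the result is a rational tangle $\tau'$, covered by the solid torus $V'=M\cup N'$.

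An equivariant isotopy of $K$ descends to an isotopy of $\alpha$ with its endpoints sliding on the strands. We allow $K$ to run along $\bdry V$, with the understanding that it is then pushed inward along an invariant collar.

\subsection{Straight sites}\label{sec:straight}
Let $\Delta\subset\C$ be the unit disk. \textit{Standard coordinates} on $V$ are an identification
\[ V=(\R/\Z)\times\Delta, \qquad \iota(s,z)=(-s,\bar z). \]
We call $s$ the \textit{level}. On $\bdry V$ we write $(s,\phi)$ for $(s,e^{2\pi i\phi})$ and call $\phi\in\R/\Z$ the \textit{angle}. If $\tau'\neq\tau$, the meridian of $V'$ is a line $\phi=\theta s$, and we call $\theta$ the \textit{slope of $\tau'$}.

Suppose that $w\geq1$ and that $n\theta\notin\Z$ for $0<n<w$. Define $K(w,\theta)$ to be the closed curve
\[ s\longmapsto \big(s,\ \rho(s)e^{2\pi i\theta s}\big), \qquad |s|\leq w/2, \]
where $\rho$ is an even function with values in $[0,1]$ that vanishes exactly at $\pm w/2$. This curve is invariant. It is embedded because points on the same level have different arguments, and the choice of $\rho$ does not affect its equivariant isotopy class. Its quotient is the \textit{straight site} of length $w$.

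The following changes of coordinates commute with $\iota$: translation of $s$ or $\phi$ by $1/2$, the shears $\phi\mapsto\phi+ns$, and the reflections $\phi\mapsto-\phi$ and $s\mapsto -s$. The translations preserve all slopes. The shears and reflections replace $\theta$ by $\theta+n$ and $-\theta$, both as a slope and in $K(w,\theta)$. They also realize every automorphism of $H_1(\bdry V)$ that preserves the meridian up to sign. Hence the straight site is independent of the coordinates, up to slope-preserving homeomorphisms of $\tau$. The same holds for $w=0$, since translating $s$ by $1/2$ exchanges the strands.

\subsection{Quoted results}\label{sec:quoted}

\begin{thm}[Gabai \cite{gabai1}]\label{thm:gabai}
If a knot in a solid torus does not lie in a ball, and a non-trivial surgery on it yields a solid torus, then the knot is isotopic to a closed braid.
\end{thm}

\begin{thm}[Edmonds--Livingston \cite{EL}]\label{thm:EL}
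Let a finite group act smoothly on a compact orientable $3$--manifold that fibers over the circle, with connected fiber having non-empty boundary. If the action preserves the fiber subgroup of the fundamental group, then the fibration is isotopic to one whose fibers are permuted by the group.
\end{thm}

An element of the free group $F(x,y)$ is \textit{primitive} if it belongs to a basis. If $\langle x,y\mid W\rangle\cong\Z$ then $W$ is primitive \cite[Proposition~II.5.10]{LS}. By \cite{CMZ}, a cyclically reduced primitive word of length at least two has the form $xy^{n_1}\cdots xy^{n_l}$ with all $n_i\in\{n,n+1\}$ for some $n>0$, up to cyclic permutation and up to inverting and exchanging the generators. We use two consequences.
\begin{itemize}
\item[(P1)] No generator occurs with both signs in a cyclically reduced primitive word.
\item[(P2)] In a positive primitive word, read cyclically, the numbers of copies of one letter between consecutive copies of the other differ by at most one.
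\end{itemize}

Two more results are needed only for the degenerate case $w=0$. A knot in $S^3$ with a non-trivial surgery yielding $S^3$ is unknotted \cite{GL}. If an orientation preserving involution of a compact orientable $3$--manifold exchanges two disjoint simple closed curves in the boundary, and these are null-homotopic in the manifold, then they bound disjoint disks exchanged by the involution. This is the equivariant Dehn lemma \cite{MY}.

\section{Sites of RSR}\label{sec:sites}

\begin{thm}\label{thm:sites}
Suppose that a distance $d$ RSR at $\alpha$ takes $\tau$ to $\tau'$. Then either $\tau'=\tau$ and $\alpha$ is parallel to a subarc of a strand, or there are standard coordinates and an integer $w\geq 1$ such that $\tau'$ has slope $\theta=m/(dw^2)$ in lowest terms and $K$ is equivariantly isotopic to $K(w,\theta)$.
\end{thm}

\begin{proof}
If $K$ lies in a ball, Proposition~\ref{prop:ball} gives the first conclusion. Otherwise Lemma~\ref{lem:braid} and Proposition~\ref{prop:straight} give the second.
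\end{proof}

Both cases use the following observation.

\begin{lemma}\label{lem:ball}
Let $Q\subset V$ be an invariant ball with exactly two fixed points on $\bdry Q$. Then an invariant simple closed curve on $\bdry Q$ through these points bounds an invariant disk in $Q$ that contains the fixed arc of $Q$.
\end{lemma}

\begin{proof}
The ball $Q/\iota$ meets the strands in a single arc, which is unknotted because the strands of $\tau$ have no local knots. The curve descends to an arc on the sphere $\bdry Q/\iota$ with the same endpoints. All such arcs on the sphere are isotopic, so the two arcs cobound a disk. Take its preimage.
\end{proof}

\subsection{Knots in balls}

\begin{prop}\label{prop:ball}
If $K$ lies in a ball, then $\tau'=\tau$ and $\alpha$ is parallel to a subarc of a strand.
\end{prop}

\begin{proof}
A meridian disk of $V$ misses $K$, so $\tau'=\tau$. Since $V'$ is irreducible, the surgery turns the ball into a ball, and so $K$ is unknotted \cite{GL}. Choose a longitude on $\bdry N$ that is null-homotopic in $M$ and disjoint from its image. By \cite{MY} it bounds a disk in $M$ disjoint from its image. Extended radially to $K$, the two disks form an invariant sphere. Apply Lemma~\ref{lem:ball} to $K$ and the ball that this sphere bounds.
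\end{proof}

\subsection{Braids and ladders}
From now on $K$ does not lie in a ball. Then $M$ is irreducible, so the core of $N'$ does not lie in a ball in $V'$ either.

\begin{lemma}\label{lem:braid}
There are standard coordinates and a parametrization $K(s)$, $s\in\R/w\Z$, such that $K(s)$ lies at level $s$ and $\iota K(s)=K(-s)$. The slope of $\tau'$ has the form $\theta=m/(dw^2)$ in lowest terms.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:gabai}, $K$ is a closed braid, say on $w$ strings, and so $M$ is fibered by punctured meridian disks of $V$. The fiber subgroup is the kernel of $\pi_1M\to\pi_1V$, which $\iota$ preserves. By Theorem~\ref{thm:EL} we may take the fibration to be invariant, and we extend it by meridian disks of $N$. Since $\iota$ reverses $K$, it reflects the base circle. Since it preserves the orientation of $V$, it also reflects each of the two invariant fibers. Trivializing the fibration between these two fibers, and extending by $\iota$, gives the coordinates.

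The slope is a standard computation \cite[Lemma~3.3]{gordon}. The group $H_1(M)$ is free on the meridian $\mu$ of $K$ and the longitude $\ell=\{\phi=0\}$ of $V$. Orient $\mu$ so that the meridian of $V$, with $\phi$ increasing, is $w\mu$. The surgery slope has class $m\mu+dw\ell$ for some $m$, and $\gcd(m,dw)=1$ because $H_1(V')\cong\Z$. Thus the primitive class $m(w\mu)+dw^2\ell$ on $\bdry V$ vanishes in $V'$.
\end{proof}

Let $\Lambda=\frac14+\frac12\Z$, and let $F$ be the union of the two disks at levels $\pm\frac14$. Then $F$ is the preimage of a meridional disk $D$ of $\tau$, and it meets $K$ in the $2w$ points $K(s)$ with $s\in\Lambda$.

\begin{lemma}\label{lem:ladder}
For some $s_0\in\Lambda$ and $\eta\in\R$ there is a map $R\colon[s_0,s_0+dw-\frac12]\times[0,1]\to V$ such that
\begin{enumerate}
\item $R(s,1)=K(s)$, and $R$ meets $\bdry V$ exactly in its bottom edge $R(s,0)=(s,\theta s+\eta)$;
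\item away from its top edge, $R$ is embedded and disjoint from $K$ and from $\iota R$;
\item $R$ meets $F$ exactly in the $2dw$ arcs $R_s=R(\{s\}\times[0,1])$ with $s\in\Lambda$.
\end{enumerate}
\end{lemma}

We call $R$ a \textit{ladder} and the arcs $R_s$ its \textit{rungs}.

\begin{proof}
Lemma~\ref{lem:braid}, applied to $V'$, gives a meridional disk $D'$ of $\tau'$ each of whose lifts meets $N'$ in coherently oriented meridian disks. Let $P$ be the part of one lift that lies in $M$. It is a disk with holes, disjoint from $\iota P$. After an isotopy in the quotient, away from the strands, $\bdry P$ consists of straight lines on $\bdry V$ and $\bdry N$, and $P$ is transverse to $F$.

For each disk of $F$, all intersections with $\bdry P$ on $\bdry V$ have the same sign, and so do all those on $\bdry N$. The two ends of an arc of intersection have opposite signs. Hence every arc of $P\cap F$ runs from $\bdry N$ to $\bdry V$. These arcs cut both $P$ and $F\cap M$ into disks. Any circles of intersection can therefore be removed by innermost disk exchanges, which we perform on $D'$ in the quotient.

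Each hole of $P$ is now joined to the outer boundary by $2dw$ arcs, which divide $P$ into sectors. Among the sectors of all holes, take one that contains the most holes. It contains every hole but its own, since a hole in another sector would have a sector containing more. The remaining $2dw-1$ sectors of this hole are then rectangles whose interiors miss $F$. Their union, extended radially through $N$ to $K$, is $R$. Each rectangle lies between consecutive levels of $\Lambda$, so the top and bottom edges advance together and can be parametrized as in (1).
\end{proof}

\subsection{The narrowest chord}
A \textit{chord} is a properly embedded arc in a disk of $F$. Its \textit{width} is the distance in $\R/\Z$ between the angles of its ends, and its \textit{short side} is the subdisk it cuts off along a boundary arc of that length. (Either side will do if the width is $\frac12$.) A disjoint chord on the short side has strictly smaller width. Thus:
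\begin{equation}\label{eq:chord}
\textit{In a family of disjoint chords, one of least width has no other on its short side.}
\end{equation}

\begin{prop}\label{prop:straight}
After a translation of coordinates, $K$ is equivariantly isotopic to $K(w,\theta)$.
\end{prop}

\begin{proof}
If $w=1$, linear interpolation in each level takes both $K$ and $K(1,\theta)$ to the core of $V$. So let $w\geq2$. Shorten the ladder to its first $2w$ rungs, and let $\Sigma\subset\Lambda$ be the set of their indices. Each point $K(s)$, $s\in\Sigma$, is the top of exactly one rung of $R$ and one rung of $\iota R$. Together they form a chord
\[ C_s=R_s\cup\iota R_{s'}, \qquad\text{where } s'\in\Sigma \text{ and } s+s'\in w\Z. \]
These chords are disjoint. The ends of $C_s$ have angles $\theta s+\eta$ and $-\theta s'-\eta$, so its width depends only on $s+s'$.

Choose a chord of least width. We normalize in three ways.
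\begin{itemize}
\item Translate the parameter, and the level with it, by a multiple of $w/2$ so that this chord has $s+s'=0$. Then $\pm\frac14\in\Sigma$.
\item Exchange $R$ and $\iota R$ if necessary, so that $\Sigma$ extends at least as far to the right of $0$ as to the left. Then $\frac w2-\frac14\in\Sigma$, and the least element $s_0$ of $\Sigma$ has $-s_0\in\Sigma$.
\item Translate $\phi$ by a multiple of $\frac12$ so that $|\eta|\leq\frac14$.
\end{itemize}
Now the chords $C_{s_0}$ and $C_{\pm1/4}$ all have the least width, $2|\eta|$, and the short side of each runs between the angles $\theta s-\eta$ and $\theta s+\eta$. For $0<n<w$, the rung $R_{s_0+n}$ lies in the same disk as $C_{s_0}$, and by \eqref{eq:chord} it misses the short side. In other words,
\begin{equation}\label{eq:miss}
n\theta+\xi\notin\Z \quad\text{for all integers $0<n<w$ and all $\xi$ between $0$ and $2\eta$ inclusive.}
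\end{equation}
We now make three equivariant moves.

\smallskip
\textit{Move 1.} Slide $K$ across the part of $R$ with $\frac14\leq s\leq\frac w2-\frac14$, and across its image under $\iota$. The knot now consists of two straight arcs on $\bdry V$ and two invariant, properly embedded arcs $\kappa_0$ and $\kappa_1$. Each $\kappa_i$ is the part of the original knot with $|s-iw/2|\leq\frac14$, with a rung attached at each end.

\smallskip
\textit{Move 2.} The part of $R$ with $|s|\leq\frac14$ and its image under $\iota$ form an invariant disk $E$ containing $\kappa_0$. This disk is properly embedded in the slab $S=[-\frac14,\frac14]\times\Delta$. It cuts off an invariant ball $Q$, bounded by $E$, the short sides of $C_{\pm1/4}$, and the parallelogram
\[ \Pi=\{|s|\leq\tfrac14,\ |\phi-\theta s|\leq|\eta|\}\subset\bdry V. \]
The fixed points on $\bdry Q$ are $K(0)$ and the center of $\Pi$.

Let $X$ be the union of the original knot, $R$ and $\iota R$. Every component of $X\cap S$ other than $E$ contains a chord other than $C_{\pm1/4}$, and so lies outside $Q$ by \eqref{eq:chord}. The present knot lies in $X$, and therefore meets $Q$ only in $\kappa_0$. By Lemma~\ref{lem:ball} we can slide $\kappa_0$ across $Q$ to the diagonal of $\Pi$ with the same endpoints.

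\smallskip
\textit{Move 3.} Apart from $\kappa_1$, the knot is now the arc on $\bdry V$ given by
\[ \phi=f(s)=\theta s+\eta\chi(s), \qquad |s|\leq\tfrac w2-\tfrac14, \]
where $\chi(s)=\max(-1,\min(4s,1))$. The level is non-decreasing along $\kappa_1$, so tilting its two rungs makes $\kappa_1$ the graph of a map $[\frac w2-\frac14,\frac w2+\frac14]\to\Delta$. No other part of the knot enters the interior of $V$. Linear interpolation in each level therefore takes the knot to the curve
\[ s\longmapsto\big(s,\ \rho(s)e^{2\pi if(s)}\big), \qquad |s|\leq w/2, \]
where $\rho$ is as in Section~\ref{sec:straight} and equals $1$ exactly when $|s|\leq\frac w2-\frac14$. Finally, shrink the term $\eta\chi$ linearly to zero. At every stage $f(s+n)-f(s)=n\theta+\xi$ with $\xi$ between $0$ and $2\eta$, so the curve stays embedded by \eqref{eq:miss}. It ends as $K(w,\theta)$.
\end{proof}

\section{RSR between rational tangles}\label{sec:which}

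We write classes on $\bdry V$ in the coordinates $(s,\phi)$. The meridian of $V$ is $(0,1)$ and that of $V'$ is $(dw^2,m)$. The involution plays no further role.

\begin{thm}\label{thm:which}
Suppose that $w\geq2$. After a shear and possibly a reflection, one of the following holds for some integers $g,j,k,\delta$.
\begin{itemize}
\item[I.] $(dw^2,m)=(0,1)+dg\,(g,j)$ with $g,j$ coprime.
\item[II.] $d=1$ and $(w^2,m)=(0,1)+4g\,(g,j)$ with $g,j$ coprime.
\item[III.] $d=1$, $k=\pm w$, and either $m=\delta(2k-1)$ with $k+1$ an odd multiple of $\delta$, or $m=\delta(k+1)$ with $\delta$ an odd divisor of $k+1$.
\item[IV.] $d=1$, $k=\pm w$, and $m=\delta(k+1)$ with $\delta$ a divisor of $2k-1$.
\end{itemize}
\end{thm}

\begin{proof}
Since $w\theta=m/(dw)$ is not an integer, we can write $w\theta=t+L$ with $t\in\Z$ and $0<L<1$. For $0<i<w$ the fractional part $\{i\theta\}$ is neither $0$ nor $L$. Define the letters
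\[ c_i=\begin{cases} x&\text{if } 0<\{i\theta\}<L,\\ y&\text{if } L<\{i\theta\}<1.\end{cases} \]
A reflection exchanges $x$ and $y$, so we may assume that $c_1=y$. If every $c_i$ is $y$, Proposition~\ref{prop:torus} gives case I. Otherwise that proposition shows $d=1$, and Proposition~\ref{prop:d=1} gives one of the other cases.
\end{proof}

We keep this notation, and the assumption $c_1=y$, for the rest of the section.

\subsection{Torus knots, and distance $2$ and greater}

\begin{prop}\label{prop:torus}
If $d\geq2$ then every $c_i$ is $y$. If every $c_i$ is $y$ then case I holds.
\end{prop}

\begin{proof}
If $d\geq2$, the full ladder of Lemma~\ref{lem:ladder} contains the chords $R_{s_0+i}\cup R_{s_0+i+w}$ for $0\leq i<w$. They are disjoint and lie in one disk. Up to a common rotation their ends have angles $i\theta$ and $i\theta+L$, so they all have the same width. By \eqref{eq:chord}, those with $i>0$ lie on one side of the one with $i=0$. Hence all the $c_i$ are equal.

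Now suppose that every $c_i$ is $y$. As $\theta$ decreases to $t/w$, each $i\theta$ with $0<i<w$ decreases by less than $L$, and so never becomes an integer. Thus $w$ and $t$ are coprime, and $K$ is isotopic to $K(w,t/w)$, the $(w,t)$--torus knot. Its exterior is Seifert fibered over the annulus with one exceptional fiber, of order $w$. The regular fiber has class $w\ell+tw\mu$, so on $\bdry N$ it has distance $n=m-dtw=dwL>0$ from the surgery slope. Killing the fiber maps $\pi_1V'\cong\Z$ onto $(\Z/w)*(\Z/n)$, which forces $n=1$. This is case I with $(g,j)=(w,t)$.
\end{proof}

\subsection{Distance $1$ RSR}\label{sec:d=1}
Assume now that $d=1$ and that some $c_i$ is $x$.

\begin{lemma}\label{lem:word}
There is a letter $c_0\in\{x,y\}$ such that $W=c_0c_1\cdots c_{w-1}$ is primitive and $m=tw+\delta$, where $\delta$ is the number of $x$'s in $W$.
\end{lemma}

\begin{proof}
The knot $K(w,\theta)$ is isotopic to the segment $\Gamma=\{(s,\theta s):0\leq s\leq w\}\subset\bdry V$, closed up by an arc $C$ across the disk at level $0$. Drilling out $C$ leaves a genus two handlebody $H$. The disk at level $0$ becomes two meridian disks of $H$, which meet $\bdry V$ in the angles $(0,L)$ and $(L,1)$. Let $x$ and $y$ be the dual generators of $\pi_1H$.

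Add an outer collar to $V$, so that the complement of $H$ is $\bdry V\times I$ with a $1$--handle attached along $C$. Place $K$ on $\bdry H$, running once over this handle. Each turn around the handle changes the surface framing by one, so we may arrange that this framing is the surgery slope. The surgery then attaches a $2$--handle along $K$ to each side of $\bdry H$ and glues the results together. On the outside, the $2$--handle cancels the $1$--handle. So $V'$ is $H$ with a $2$--handle attached along $K$, and the word $W$ read by $K$ is primitive.

The segment $\Gamma$ reads $c_1\cdots c_{w-1}$. The passage over the handle goes from just below level $0$ to just above it, so it reads $x(y^{-1}x)^n$ or $y(x^{-1}y)^n$ for some $n\geq0$. The whole word is cyclically reduced, and both $x$ and $y$ occur among the $c_i$. Hence $n=0$ by (P1).

In $H_1(M)$, a curve on the outer boundary exceeds its parallel copy inside $H$ by $\mu$ times the intersection number of $\Gamma$ with the curve. This number is $w$ for a meridian of $V$. It is $-(t+1)$ for a longitude at an angle in $(0,L)$, and $-t$ for a longitude at an angle in $(L,1)$. Thus $x=\ell+(t+1)\mu$ and $y=\ell+t\mu$, and the surgery slope $W$ has class $w\ell+(tw+\delta)\mu$.
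\end{proof}

To locate the $x$'s, give each point $(i,j)\in\Z^2$ the \textit{height} $h(i,j)=i\theta-j$, and consider the strip $0\leq h\leq L$. It contains at most one lattice point for each $i$, and we order its lattice points by $i$. Those with $0\leq i\leq w$ are $(0,0)$, $(w,t)$, and one point for each $0<i<w$ with $c_i=x$. Call the differences of consecutive ones the \textit{steps}, and call the first coordinate of a vector its \textit{length}.

There are at least two steps. They form a palindrome, because the map $z\mapsto(w,t)-z$ preserves the strip. Let $\ee=(g,j)$ be the first step, and hence also the last. Then $g$ and $j$ are coprime and $0<h(\ee)<L$. Also $g\geq2$, because $c_1=y$.

\begin{lemma}\label{lem:steps}
\mbox{}
\begin{enumerate}
\item Every step $\ff\neq\ee$ has $\det(\ee,\ff)=1$. In particular, its length is coprime to $g$ and determines $\ff$.
\item No run of consecutive steps $\ee$ is longer than the initial run.
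\end{enumerate}
\end{lemma}

\begin{proof}
A vector $z$ of length $i$ has $\det(\ee,z)=i\,h(\ee)-g\,h(z)$. We claim that $\det(\ee,\cdot)$ is non-decreasing along the lattice points of the whole strip. If not, some difference $z$ of two of them has positive length, $h(z)\leq L$ and $\det(\ee,z)<0$. Subtract copies of $\ee$ from $z$ until its length lies in $[0,g)$. The height is still at most $L$, and it is positive by the formula. This gives a non-zero lattice point of the strip with length in $[0,g)$, contrary to the choice of $\ee$.

The function $\det(\ee,\cdot)$ also takes every integer value on these points, since the lattice points with a given value have heights spaced $h(\ee)<L$ apart. So each step has determinant $0$ or $1$, and a step of determinant $0$ is $\ee$. This proves (1).

If $n$ consecutive steps equal $\ee$, then $nh(\ee)\leq L$ and $ng\leq w$. So $n\ee$ is one of our points. By monotonicity all the steps before it have determinant $0$. This proves (2).
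\end{proof}

\begin{prop}\label{prop:d=1}
If $d=1$ and some $c_i$ is $x$, then case II, III or IV holds.
\end{prop}

\begin{proof}
Call the distances between consecutive $x$'s in the cyclic word $W$ its \textit{gaps}. By (P2), any two gaps differ by at most one. A shear $\theta\mapsto\theta+n$ adds $n$ times the length of each vector to its second coordinate, and it preserves heights, determinants and the formula $m=tw+\delta$.

\smallskip
\textit{Case $c_0=y$.} There are $\delta+1$ steps. The first and last combine to give a gap of $2g$, and the other gaps are the lengths of the $\delta-1$ middle steps. If $\delta=1$ then $(w,t)=2\ee$ and $m=4gj+1$, which is case II.

Otherwise each middle step has length at least $2g-1>g$, so it is not $\ee$. By Lemma~\ref{lem:steps}(1) its length is not $2g$. Hence all the middle steps equal one vector $\ff$, of length $2g-\epsilon$ with $\epsilon=\pm1$. Shear so that $\ff=2\ee-(\epsilon,0)$. Then $\det(\ee,\ff)=1$ gives $j=\epsilon$, and so
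\[ (w,t)=2\ee+(\delta-1)\ff=\big(\delta(2g-\epsilon)+\epsilon,\ 2\epsilon\delta\big). \]
With $k=-\epsilon w$ we get $m=-\delta(2k-1)$ and $k+1=-\epsilon\delta(2g-\epsilon)$. After a reflection, this is the first form of case III.

\smallskip
\textit{Case $c_0=x$.} There are $\delta\geq2$ steps, and the gaps are their lengths. They are not all $\ee$, because $W$ is not a proper power. By Lemma~\ref{lem:steps}(1), the others all equal one vector $\ff$, of length $g-\epsilon$ with $\epsilon=\pm1$. Say there are $\nu$ of them. Shear so that $\ff=\ee-(\epsilon,0)$. Again $j=\epsilon$, so $(w,t)=(\delta g-\epsilon\nu,\ \epsilon\delta)$. With $k=\epsilon w$ we get
\[ m=\delta(k+1), \qquad k=\epsilon\delta g-\nu. \]

The sequence of steps spells $W$ in the basis $xy^{g-1}$, $xy^{g-\epsilon-1}$ of $F(x,y)$, so (P2) applies to this sequence as well. It begins and ends with runs of $\ee$ of the same length $r\geq1$, and cyclically these join into a run of length $2r$.

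If $\nu=1$, then $\delta=2r+1$ is odd and divides $k+1=\epsilon\delta g$. This is the second form of case III.

If $\nu\geq2$, each of the other runs between consecutive $\ff$'s has length at least $2r-1$ by (P2), and at most $r$ by Lemma~\ref{lem:steps}(2). So $r=1$ and the steps alternate $\ee,\ff,\ee,\dots,\ff,\ee$. Then $\delta=2\nu+1$ and $2k-1=\delta(2\epsilon g-1)$. This is case IV.
\end{proof}

\begin{example}
Take $w=5$ and $\theta=18/25$, so that $t=3$ and $L=15/25$. The fractional parts $\{i\theta\}$ have numerators $18,11,4,22$, and $W=x\,yxxy$. The steps are $(2,1),(1,1),(2,1)$. Thus $\delta=3$ and $k=5$, and indeed $m=\delta(k+1)=18$.
\end{example}

\end{document}
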